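\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem*{defn}{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Monochromatic trees in dense $2$-coloured graphs of optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schelp asked for which graphs $F$ there is a constant $\theta<1$ such that every $2$-edge coloured graph whose order $N$ is the Ramsey number $r(F)$, and whose minimum degree is at least $\theta N$, contains a monochromatic $F$. We answer this question for large trees of bounded degree, with the optimal constant. In fact we show that, for every $\eps>0$, there is $c>0$ such that minimum degree $\left(\frac34+\eps\right)N$ suffices for every large tree $T$ of order $n$ and maximum degree at most $n^c$. Katz, Pavez-Sign\'e and Skokan proved this for graphs of order $2n-2$, whereas $r(T)$ can be as small as $\frac43n-1$. We also show that some error term is needed: there are trees of maximum degree four for which minimum degree $\frac34N+\frac1{100}\log N$ is not enough.
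\end{abstract}

\section{Introduction}
\label{Sec: intro}

A classical theorem of Gerencs\'er and Gy\'arf\'as \cite{GG} gives the Ramsey number of a path. Here we write $G\to F$ if every colouring of the edges of $G$ with red and blue contains a monochromatic copy of $F$, and the \emph{Ramsey number} $r(F)$ is the least $N$ with $K_N\to F$.

\begin{thm}[Gerencs\'er and Gy\'arf\'as \cite{GG}]
The path of order $n\ge2$ has Ramsey number $\left\lfloor\frac32n\right\rfloor-1$.
\end{thm}

For a tree $T$ of order $n$ whose vertex classes have orders $t_1\ge t_2$, let
\[
r_0(T)=\max\{2t_1,\,t_1+2t_2\}-1 .
\]
Burr \cite{Burr} observed that $r(T)\ge r_0(T)$. Indeed, there is no monochromatic $T$ if we join two blue cliques by red edges, where the cliques either both have order $t_1-1$, or have orders $n-1$ and $t_2-1$. Haxell, \L uczak and Tingley \cite{HLT} showed that this bound is asymptotically correct for trees of small maximum degree, and it is now known to be exact.

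\begin{thm}[Montgomery, Pavez-Sign\'e and Yan \cite{MPY}]
\label{Thm: MPY}
There is $c>0$ such that every tree $T$ of order $n$ with $\Delta(T)\le cn$ satisfies $r(T)=r_0(T)$.
\end{thm}

Following work with Li and Nikiforov \cite{LNS}, Schelp \cite{Schelp} asked whether such results survive when a positive proportion of the edges at each vertex of the complete graph is deleted (see also \cite[Question 1.1]{KPS}).

\begin{question}[Schelp \cite{Schelp}]
\label{Q: Schelp}
For which graphs $F$ is there a constant $\theta<1$ such that $G\to F$ whenever $|G|\ge r(F)$ and $\delta(G)\ge\theta|G|$?
\end{question}

Schelp singled out paths, cycles and trees of bounded degree, and suggested the constant $\frac34$. His conjecture for paths was proved asymptotically by Gy\'arf\'as and S\'ark\"ozy \cite{GS} and by Benevides, \L uczak, Scott, Skokan and White \cite{BLSSW}, and then exactly, for long paths of even order, by Balogh, Kostochka, Lavrov and Liu \cite{BKLL}. For trees, B\"ottcher, Hladk\'y and Piguet \cite{BHP} treated balanced complete tripartite hosts. The best result for arbitrary hosts is the following, which settles a conjecture of Schelp about graphs of order about $2n$.

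\begin{thm}[Katz, Pavez-Sign\'e and Skokan \cite{KPS}]
\label{Thm: KPS}
For all $\Delta$ and $\eps>0$ there is $c>0$ such that, if $T$ is a tree of sufficiently large order $n$, then $G\to T$ in each of the following cases.
\begin{enumerate}[(i)]
\item $\Delta(T)\le\Delta$, $|G|=2n-1$ and $\delta(G)\ge\left\lfloor\frac34|G|\right\rfloor$.
\item $\Delta(T)\le n^c$, $|G|=2n-2$ and $\delta(G)\ge\left(\frac34+\eps\right)|G|$.
\end{enumerate}
\end{thm}

If $T$ has bounded degree, then $r(T)$ is smaller than $2n$ by a linear amount, and if $t_1=2t_2$ it is only $\frac43n-1$. Thus Theorem \ref{Thm: KPS} leaves Question \ref{Q: Schelp} open for trees. We shall answer it by bringing the order of $G$ down to the Ramsey number itself.

\begin{thm}
\label{Thm: main}
For every $\eps>0$ there is $c>0$ such that the following holds for all sufficiently large $n$. Let $T$ be a tree of order $n$ with $\Delta(T)\le n^c$. If $G$ is a graph with $|G|\ge r_0(T)$ and $\delta(G)\ge\left(\frac34+\eps\right)|G|$, then $G\to T$.
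\end{thm}

As $r_0(T)\le2n-2$, this contains part (ii) of Theorem \ref{Thm: KPS}. Our proof does not use Theorem \ref{Thm: MPY}, which it recovers for these trees when $G$ is complete.

By Burr's colourings, the bound on $|G|$ cannot be lowered by even one. The constant $\frac34$ is also best possible for every tree concerned, as the following standard example shows (see \cite{GS,KPS}). Split $N=r_0(T)$ vertices as equally as possible into cliques $U_1,\dots,U_4$, coloured arbitrarily. Join $U_1$ to $U_2$ and $U_3$ to $U_4$ in red, and join $U_1$ to $U_3$ and $U_2$ to $U_4$ in blue. The minimum degree is at least $\frac34N-2$. Every monochromatic component has order at most $\frac12(N+3)$, which is less than $n$ provided that $t_2\ge2$ and $t_1\ge3$.

\begin{defn}
For a tree $T$, let $\Psi(T)$ be the least integer such that $G\to T$ for every graph $G$ with $|G|=r(T)$ and $\delta(G)\ge\Psi(T)$.
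\end{defn}

\begin{corollary}
For trees $T$ of order $n\to\infty$ with $\Delta(T)=n^{o(1)}$, we have $\Psi(T)=\left(\frac34+o(1)\right)r(T)$.
\end{corollary}

In view of part (i) of Theorem \ref{Thm: KPS}, and of the exact result for paths, one might hope to remove the error term when the degrees are bounded. We show that this is impossible.

\begin{thm}
\label{Thm: log}
There are arbitrarily large trees $T$ with $\Delta(T)=4$ and
\[
\Psi(T)>\tfrac34r(T)+\tfrac1{100}\log r(T).
\]
\end{thm}

We use the connected matching method of \L uczak \cite{Luczak}. At order $r(T)$ an ordinary matching in the reduced graph is not enough, since the two classes of $T$ must be accommodated in their given ratio. The main new step is a stability result for matchings with a prescribed ratio (Lemma \ref{Lem: reduced}). It shows that, when the minimum degree exceeds $\frac34$ of the order, the only obstructions resemble Burr's two colourings.

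Section \ref{Sec: tools} collects the tools we need. In Section \ref{Sec: main} we deduce Theorem \ref{Thm: main} from four lemmas, which are proved in Sections \ref{Sec: reduced} and \ref{Sec: extremal}. Theorem \ref{Thm: log} is proved in Section \ref{Sec: log}, and Section \ref{Sec: conclusion} contains some open problems.

\section{Results used in the proof}
\label{Sec: tools}

We write $\Gamma(v)$ for the neighbourhood of $v$, and logarithms are natural. The notation $x\ll y$ means that $x$ is positive and small enough in terms of $y$; the constants in a hierarchy are chosen from right to left.

\begin{defn}
A pair $(X,Y)$ of disjoint vertex sets has \emph{density} $e(X,Y)/|X||Y|$. It is \emph{$\xi$-regular} if its density differs by less than $\xi$ from that of every pair $(X',Y')$ with $X'\subseteq X$, $Y'\subseteq Y$, $|X'|\ge\xi|X|$ and $|Y'|\ge\xi|Y|$.
\end{defn}

We need the following standard form of Szemer\'edi's Regularity Lemma (see \cite{KS}).

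\begin{thm}[Regularity Lemma]
\label{Thm: regularity}
For every $\xi>0$ there is $M$ such that the following holds. Let $G$ be a $2$-edge coloured graph of order $N\ge M$, let $X\subseteq V(G)$ and let $0<d<1$. Then there are a partition $V(G)=V_0\cup V_1\cup\dots\cup V_k$ with $k\le M$ and a spanning subgraph $G'$ of $G$ such that:
\begin{itemize}
\item $|V_0|\le\xi N$, and the clusters $V_1,\dots,V_k$ have a common order $m$;
\item each cluster is independent in $G'$, and is contained in $X$ or disjoint from $X$;
\item $d_{G'}(v)\ge d_G(v)-(2d+\xi)N$ for every vertex $v$;
\item in each colour of $G'$, every pair of clusters is $\xi$-regular, with density $0$ or at least $d$.
\end{itemize}
\end{thm}

The \emph{reduced graph} $H$ has vertex set $[k]$. We join $i$ to $j$ in a given colour if $(V_i,V_j)$ has density at least $d$ in that colour of $G'$, so an edge of $H$ may have both colours. For $i\in[k]$ and $v\in V_i$ we have
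\begin{equation}
\label{Eq: degree}
m\,d_H(i)\ge d_G(v)-(2d+2\xi)N .
\end{equation}

We will look in $H$ for fractional matchings which load the two ends of an edge unequally. Structures of this kind were used to embed trees in \cite{HLT}, and are called skew matchings in \cite{DPRS}.

\begin{defn}
Let $s_1,s_2>0$. An \emph{$(s_1,s_2)$-matching} in a graph $K$ is a non-negative function $f$ on the ordered pairs of adjacent vertices such that, for every vertex $v$,
\[
s_1\sum_u f(v,u)+s_2\sum_u f(u,v)\le1 .
\]
Its \emph{weight} is $\sum_{u,v}f(u,v)$. We say that $K$ \emph{carries} $f$ if $K$ is connected and either $K$ is not bipartite, or all pairs $(u,v)$ with $f(u,v)>0$ have $u$ in the same class of $K$. In the latter case we call this the \emph{first} class.
\end{defn}

\begin{lemma}
\label{Lem: flow}
Let $K$ be a connected bipartite graph with classes $X$ and $Y$, whose vertices have degree at least $\delta_X$ and $\delta_Y$ respectively. Then $K$ carries an $(s_1,s_2)$-matching, with first class $X$, of weight at least
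\[
\min\left\{\frac{|X|}{s_1},\ \frac{|Y|}{s_2},\ \frac{\delta_Y}{s_1}+\frac{\delta_X}{s_2}\right\}.
\]
\end{lemma}

\begin{proof}
Give the vertices of $X$ capacity $1/s_1$ and those of $Y$ capacity $1/s_2$. By the Max-Flow Min-Cut Theorem, the largest weight equals the least capacity of a vertex cover. A cover contains $X$, or contains $Y$, or omits a vertex of each class and so contains both their neighbourhoods.
\end{proof}

The next lemma gives two well-known ways of cutting up a tree.

\begin{lemma}
\label{Lem: cutting}
Let $T$ be a tree.
\begin{enumerate}[(i)]
\item For every integer $\ell$ with $1\le\ell\le e(T)$, the edges of $T$ can be partitioned into subtrees with between $\ell$ and $3\ell$ edges each.
\item Suppose that each vertex has weight $1$ or $-1$, and that the total weight is $3\theta+1$, where $\theta\ge1$. Then there is a vertex $v$ such that some union of components of $T-v$ has weight between $\theta$ and $2\theta$.
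\end{enumerate}
\end{lemma}

\begin{proof}
Root $T$ anywhere. For (i), suppose that $e(T)>3\ell$, and take a deepest vertex with at least $\ell$ edges below it. Each branch below this vertex has at most $\ell$ edges, so some union of branches has between $\ell$ and $2\ell$ edges. Remove this union and use induction.

For (ii), take a deepest vertex $v$ whose subtree has weight at least $\theta+1$. The subtrees of the children of $v$ each have weight less than $2\theta$, and together have weight at least $\theta$. If one has weight at least $\theta$, we take it. Otherwise we take them one at a time until the total first reaches $\theta$.
\end{proof}

Finally, we use Chernoff's bound for hypergeometric variables and the following consequence of Azuma's inequality (for both, see \cite[Chapter 2]{JLR}).

\begin{thm}
\label{Thm: Azuma}
Let $Z_1,\dots,Z_h$ be random variables with $0\le Z_i\le w_i\le w$ and $\mathbb E(Z_i\mid Z_1,\dots,Z_{i-1})\ge pw_i$, where $p,w,w_i>0$. If $s=\sum_iw_i$, then
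\[
\mathbb P\Big(\sum_iZ_i\le\tfrac12ps\Big)\le\exp\left(-\frac{p^2s}{8w}\right).
\]
\end{thm}

\section{Existence of monochromatic trees}
\label{Sec: main}

Our first lemma describes the reduced graph. In applications, $a$ and $b$ will be close to $t_1/N$ and $t_2/N$.

\begin{lemma}
\label{Lem: reduced}
Let $0<\eta<\eps\le\frac1{100}$, let $\frac14\le b\le\frac13$ and let $a=1-2b$. Let $H$ be a graph of order $k$ with $\delta(H)\ge\left(\frac34+\eps\right)k$, in which every edge is red or blue or both. Then, possibly after exchanging the colours, one of the following holds.
\begin{enumerate}[(i)]
\item Some red subgraph carries an $(ak,bk)$-matching of weight at least $1+\eta$.
\item Some set of at least $(1-b-5\eta)k$ vertices spans no red edge.
\item We have $a\ge\frac12-\eta$, and $V(H)$ can be partitioned into two sets of order at least $\left(\frac12-\eta\right)k$ with no blue edge between them.
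\end{enumerate}
\end{lemma}

In the first case we will use the following embedding lemma. Its method is standard, and similar statements appear in \cite{BPS,KPS}. We prove a version for rooted forests, since this will also be needed in the other two cases.

\begin{lemma}
\label{Lem: embedding}
Let $\xi\ll d,\alpha<1$, let $M$ be a positive integer and let $1/N\ll c\ll1/M,\xi$. Let $K$ be a graph with at most $M$ vertices, and let $V_i$ ($i\in V(K)$) be disjoint sets of order $m\ge N/M$ in a graph $G$. Suppose that $(V_i,V_j)$ is $\xi$-regular with density at least $d$ for all $ij\in E(K)$, and that $K$ carries an $(s_1/m,s_2/m)$-matching of weight at least $1+\alpha$.

Let $F$ be a rooted forest with $|F|\le N$, $\Delta(F)\le N^c$ and at most $N^{1/2}$ components, properly coloured with classes $F_1$ and $F_2$ of orders at most $s_1$ and $s_2$. For each root $v$, let $i_v\in V(K)$ and let $C_v\subseteq V_{i_v}$ have order at least $\alpha m$. If $K$ is bipartite, assume that $i_v$ is in the first class exactly when $v\in F_1$. Then $F$ embeds in $G$ with each root $v$ mapped into $C_v$.
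\end{lemma}

In the other two cases we work in the original graph. The next two lemmas share the following setup. We have $1/N\ll c\ll\beta\ll\eps\le\frac1{100}$. The tree $T$ has order $n$, classes of orders $t_1$ and $t_2$ with $t_2\le t_1\le2t_2+1$, and satisfies $r_0(T)=N$ and $\Delta(T)\le N^c$. The graph $G$ is $2$-edge coloured, has order $N$, and satisfies $\delta(G)\ge\left(\frac34+\eps\right)N$. The definition of $r_0(T)$ then gives
\begin{equation}
\label{Eq: sizes}
N\le t_1+2t_2\le N+1,\qquad t_1\le\frac{N+1}2,\qquad\frac{N-1}4\le t_2\le\frac{N+1}3 .
\end{equation}

\begin{lemma}
\label{Lem: sparse set}
If some set of at least $n-\beta N$ vertices of $G$ spans at most $\beta N^2$ red edges, then $G$ contains a monochromatic $T$.
\end{lemma}

\begin{lemma}
\label{Lem: sparse cut}
Suppose that $t_1\ge\left(\frac12-\beta\right)N$, and that $G$ has two disjoint sets of order at least $\left(\frac12-\beta\right)N$ with at most $\beta N^2$ blue edges between them. Then $G$ contains a monochromatic $T$.
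\end{lemma}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
We may assume that $\eps\le\frac1{100}$. Let $N=r_0(T)$, so that $N\ge n$. We first reduce to the setup above.

If $t_1>2t_2+1$, attach a new leaf to each of $\lfloor t_1/2\rfloor-t_2$ vertices of the larger class. This leaves $r_0(T)$ unchanged and raises the maximum degree by at most one. If $|G|>N$, choose a set of $N$ vertices uniformly at random. Given that $v$ is chosen, the probability that fewer than $\left(\frac34+\frac\eps2\right)N$ of its neighbours are chosen is exponentially small in $N$. So the expected number of chosen vertices with this defect is less than one, and some set has none. After adjusting $c$ and $\eps$, we may therefore assume that $T$ and $G$ are as in the setup.

Choose constants
\[
1/N\ll c\ll\xi\ll d\ll\eta\ll\beta\ll\eps .
\]
Let $b$ be the point of $\left[\frac14,\frac13\right]$ nearest to $t_2/N$, and let $a=1-2b$. By \eqref{Eq: sizes}, we have $|t_2-bN|\le1$ and $|t_1-aN|\le3$. Apply Theorem \ref{Thm: regularity} to $G$, obtaining $k$ clusters of order $m$ and a reduced graph $H$. Then $(1-\xi)N\le km\le N$, and \eqref{Eq: degree} gives $\delta(H)\ge\left(\frac34+\frac\eps2\right)k$. We apply Lemma \ref{Lem: reduced}, with $\frac\eps2$ in place of $\eps$.

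Suppose that (i) holds. As $t_1/m\le(1+2\xi)ak$ and $t_2/m\le(1+2\xi)bk$, dividing the matching by $1+2\xi$ gives a $(t_1/m,t_2/m)$-matching of weight at least $1+\frac\eta2$. Lemma \ref{Lem: embedding}, applied to the red edges of $G'$ with a whole cluster as the target of the root, gives a red copy of $T$.

If (ii) holds, then the corresponding clusters contain at least
\[
(1-b-5\eta)(1-\xi)N\ge n-\beta N
\]
vertices and span no red edge of $G'$. At most $(2d+\xi)N^2\le\beta N^2$ edges of $G$ lie outside $G'$, so Lemma \ref{Lem: sparse set} applies. In the same way, if (iii) holds then Lemma \ref{Lem: sparse cut} applies.
\end{proof}

\section{Proof of the reduced graph lemmas}
\label{Sec: reduced}

We begin with Lemma \ref{Lem: reduced}. Linear programming duality will give, in each colour, a large set with few neighbours in that colour. We then compare the red set with the blue one, as Scott and White \cite{SW} compare the sets given by the Tutte--Berge formula for ordinary matchings.

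\begin{proof}[Proof of Lemma \ref{Lem: reduced}]
In this proof only, we measure orders and degrees in units of $k$, so that $|V(H)|=1$. Let $q=\frac14-\eps$ and $\rho=a/b$. Then
\[
q<b-\eta,\qquad1\le\rho\le2,\qquad(1+\rho)b=a+b=1-b .
\]
A set which contains no neighbour of some given vertex has order at most $q$. In particular, so does every independent set of $H$. Suppose for a contradiction that none of (i), (ii) and (iii) holds, for either naming of the colours.

\begin{claim}
\label{Cl: dual}
Let $C$ be a non-bipartite component in one of the colours, and let $O=V(H)\setminus C$. There is a set $I\subseteq C$, independent in that colour, whose neighbourhood $S$ in that colour satisfies
\[
|I\cup O|>b-\eta+\rho|S|\qquad\text{and}\qquad|S|<b+\eta .
\]
\end{claim}

\begin{proof}
Every $(ak,bk)$-matching in $C$ is carried by $C$, and so has weight less than $1+\eta$. By duality there are numbers $w_v\ge0$ ($v\in C$) with $\frac1k\sum_vw_v<1+\eta$ such that $aw_u+bw_v\ge1$ for all ordered pairs $(u,v)$ of adjacent vertices of $C$. Let $z_v=(1-b)w_v-1$. Then $z_v\ge-1$, we have $az_u+bz_v\ge0$ for all such pairs, and
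\[
\frac1k\sum_{v\in C}z_v<(1-b)(1+\eta)-|C|\le|O|-b+\eta .
\]
For $0\le\tau<1$, let $I_\tau=\{v\in C:z_v<-\tau\}$, and let $S_\tau$ be its neighbourhood in our colour. Every $v\in S_\tau$ has $z_v>\rho\tau$, so $I_\tau$ is independent in this colour. Moreover,
\begin{align*}
\int_0^1\big(|I_\tau|-\rho|S_\tau|\big)\,d\tau
&\ge\frac1k\sum_{v\in C}\max\{-z_v,0\}-\frac1k\sum_{v\in C}\max\{z_v,0\}\\
&>b-\eta-|O| .
\end{align*}
So some $I=I_\tau$ satisfies the first inequality. As $S$ is disjoint from $I\cup O$, we obtain $(1+\rho)|S|<1-b+\eta$, which gives the second.
\end{proof}

\begin{claim}
\label{Cl: cut}
If $V(H)=U\cup W$ is a partition with $|U|\ge|W|\ge b-\eta$, then there are edges of both colours between $U$ and $W$.
\end{claim}

\begin{proof}
Suppose that there is no red edge between $U$ and $W$, so that the bipartite graph $K=H[U,W]$ is blue. Since $|W|>q$, every vertex of $U$ has a neighbour in $W$. Since $|U|>2q$, any two vertices of $W$ have a common neighbour in $U$. Thus $K$ is connected.

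If $|U|<a+\eta$, then $a>\frac12-\eta$ and $|W|>\frac12-\eta$, so (iii) holds. Hence $|U|\ge a+\eta$. Suppose next that $|W|\ge b+\eta$. As $|U|+|W|=1$ and $a\ge b$, we have
\[
\frac{|U|-q}a+\frac{|W|-q}b\ge\frac{1-b-q}a+\frac{b-q}b
=1+\frac{(4b-1)(1-b)}{4ab}+\frac\eps a+\frac\eps b>1+\eta .
\]
So Lemma \ref{Lem: flow} shows that (i) holds in blue.

We are left with the case $|W|<b+\eta$. As (ii) fails, $U$ spans a blue edge. Hence the blue graph is connected and not bipartite, and Claim \ref{Cl: dual} gives sets $I$ and $S$ with $O=\emptyset$. Every vertex of $W$ has blue degree at least $|U|-q>\frac5{12}-\eta>|S|$, so $I\subseteq U$. Since $|I|>q$, every vertex of $W$ has a neighbour in $I$, and so $W\subseteq S$. Therefore
\[
|I|>b-\eta+\rho(b-\eta)\ge1-b-3\eta,
\]
and (ii) holds, a contradiction.
\end{proof}

Each colour has a component of order at least $b-\eta$. Otherwise, a minimal union of components with order at least $b-\eta$ would have order less than $2b\le1-b$, contradicting Claim \ref{Cl: cut}. Let $C_R$ and $C_B$ be such components in red and blue, and let $O_R$ and $O_B$ be their complements. By Claim \ref{Cl: cut} again,
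\begin{equation}
\label{Eq: giant}
|O_R|,|O_B|<b-\eta<\tfrac13 .
\end{equation}

\begin{claim}
\label{Cl: bipartite}
Neither $C_R$ nor $C_B$ is bipartite.
\end{claim}

\begin{proof}
Suppose that $C_R$ is bipartite, with classes $X$ and $Y$ where $|X|\ge|Y|$. All edges of $H$ inside $X$, inside $Y$, or between $O_R$ and $C_R$ are blue. Every vertex of $O_R$ has blue degree at least $|C_R|-q>\frac5{12}$, and so $O_R\subseteq C_B$.

We first show that $C_B$ is not bipartite. If $|X|>2q$, then $H[X]$ has minimum degree greater than $\frac12|X|$, and so is connected and contains a triangle. As $|X|>\frac13>|O_B|$, we deduce that
\begin{equation}
\label{Eq: X inside}
X\subseteq C_B\quad\text{whenever }|X|>2q,
\end{equation}
and that $C_B$ is not bipartite in this case. Now suppose that $|X|\le2q$, so that $O_R\ne\emptyset$, and that $C_B$ is bipartite. As $|C_R|>2q$, any two vertices of $O_R$ have a common neighbour in $C_R$. So $O_R$ lies in one class of $C_B$; let $Z$ be the other class. The sets $Z\cap X$ and $Z\cap Y$ are independent in $H$, so $|Z|\le2q$ and $C_R\setminus Z\ne\emptyset$. There is no edge of $H$ between the non-empty sets $O_R$ and $C_R\setminus Z$, so both have order at most $q$. This gives $1\le4q$, which is false.

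We may therefore apply Claim \ref{Cl: dual} to $C_B$, obtaining sets $I$ and $S$. Let $L=I\cup O_B$. By \eqref{Eq: giant} we have $|I|>|S|$. The vertices of $O_R$ lie in $C_B$ and have blue degree greater than $|S|$, so $L\subseteq X\cup Y$. A vertex of $I\cap X$ has no neighbour in $(X\cup O_R)\setminus S$, which contains $L\cap X$. The same holds for $Y$. Hence
\begin{align*}
I\cap X\ne\emptyset\quad&\Longrightarrow\quad|L\cap X|\le q\ \text{ and }\ |S|\ge1-|Y|-q>q,\\
I\cap Y\ne\emptyset\quad&\Longrightarrow\quad|L\cap Y|\le q\ \text{ and }\ |S|\ge1-|X|-q .
\end{align*}
If $I$ meets $X$, then $|I|>|S|>q\ge|I\cap X|$, so $I$ also meets $Y$. Then $|L|\le2q$, whereas $|L|>b-\eta+|S|>2q$. Thus $I$ is a non-empty subset of $Y$. Now $|S|<|I|\le q$, and so $|X|>1-2q>2q$. By \eqref{Eq: X inside} we have $L\subseteq Y$, and hence $|L|\le q<b-\eta$, a contradiction.
\end{proof}

Apply Claim \ref{Cl: dual} to $C_R$ and to $C_B$, obtaining sets $I_R,S_R$ and $I_B,S_B$. Let $L_R=I_R\cup O_R$ and $L_B=I_B\cup O_B$. The vertices of $L_R$ have red degree less than $b+\eta$, and those of $L_B$ have blue degree less than $b+\eta$. As $2(b+\eta)<\frac34$, the sets $L_R$ and $L_B$ are disjoint. So no red edge joins $O_R$ to $L_B$, and no blue edge joins $O_B$ to $L_R$. It follows that, for every edge $uv$ of $H$ with $u\in L_R$ and $v\in L_B$,
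\begin{equation}
\label{Eq: crossing}
(u\in I_R\text{ and }v\in S_R)\quad\text{or}\quad(v\in I_B\text{ and }u\in S_B).
\end{equation}

If there is a vertex in $L_R\setminus S_B$, then by \eqref{Eq: crossing} it has no neighbour in $L_B\setminus S_R$, and so $|S_R|\ge|L_B|-q>|S_B|$. Symmetrically, if there is a vertex in $L_B\setminus S_R$ then $|S_B|>|S_R|$. We may therefore assume that $L_R\subseteq S_B$. Then
\[
b+\eta>|S_B|\ge|L_R|>b-\eta+|S_R|,
\]
so $|S_R|<2\eta$ and $|L_B|>b-\eta+\rho(b-\eta)\ge1-b-3\eta$. Since $|L_R|>q$, every vertex of $O_B$ has a neighbour in $L_R$, and hence lies in $S_R$ by \eqref{Eq: crossing}. Thus $|I_B|>1-b-5\eta$. As $I_B$ spans no blue edge, (ii) holds, which is the required contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem: embedding}]
Let $f$ be the given matching, and let $\zeta=\min\{\xi,\alpha^2/(40M^2)\}$. We first cut $F$ into small pieces. Repeatedly mark a deepest vertex with more than $\zeta m$ remaining descendants (counting itself), and discard these descendants from consideration. This marks at most $M/\zeta$ vertices. Mark also all the roots. The \emph{pieces} are the marked vertices, as singletons, and the components left when they are deleted from $F$. Each piece has order at most $\zeta m$, and the number of pieces is at most $(N^c+1)(N^{1/2}+M/\zeta)\le N^{2/3}$.

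Independently for each piece $P$, choose a pair $(u_P,v_P)$ with probability proportional to $f(u_P,v_P)$. Define the load of $i\in V(K)$ to be
\[
\sum_{P:\,u_P=i}|P\cap F_1|+\sum_{P:\,v_P=i}|P\cap F_2| .
\]
This has mean at most $m/(1+\alpha)\le\left(1-\frac\alpha2\right)m$, and variance at most $\sum_P|P|^2\le\zeta Mm^2$. By Chebyshev's inequality, it exceeds $\left(1-\frac\alpha3\right)m$ with probability at most $36\zeta M/\alpha^2<1/M$. Fix a choice in which no load is this large.

Order the pieces so that the roots come first, and every other piece comes after the piece containing the parent of its top vertex. We define maps $\psi,\chi:V(F)\to V(K)$, one piece at a time. Let $P$ have top vertex $v$. Set $j_0=i_v$ if $v$ is a root, and otherwise set $j_0=\chi(v')$, where $v'$ is the parent of $v$. Choose an infinite walk $j_0j_1j_2\ldots$ in $K$ which alternates between $u_P$ and $v_P$ from $j_{2M}$ onwards, visiting $u_P$ at those depths of $P$ which correspond to $F_1$. If $K$ is not bipartite this is possible because any two vertices are joined by walks of both parities with length at most $2M$. If $K$ is bipartite it is possible because, inductively, $j_0$ is in the first class exactly when $v\in F_1$. For $x$ at depth $h$ in $P$, let $\psi(x)=j_h$ and $\chi(x)=j_{h+1}$.

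Thus $\psi(x)\chi(x)$ is an edge of $K$, and $\psi$ sends every child of $x$ to $\chi(x)$. At most $N^{2/3+2Mc}=o(m)$ vertices have depth less than $2M$ in their pieces. So $|\psi^{-1}(i)|\le\left(1-\frac\alpha4\right)m$ for all $i$.

We now embed the pieces in order, sending each $x$ into $V_{\psi(x)}$. Fix sets $Z_i\subseteq V_i$ of order $\lceil\alpha m/10\rceil$. When starting a piece, let $U_i$ be the set of unused vertices of $V_i\setminus Z_i$, so that $|U_i|\ge\alpha m/10$. For $ij\in E(K)$, call a vertex of $V_i$ \emph{good for $j$} if it has at least $d\alpha m/20$ neighbours in each of $U_j$ and $Z_j$. By regularity, all but $2\xi m$ vertices of $V_i$ are good for $j$.

We map each vertex $x$ of the piece, from the top down, to an unused vertex which is good for $\chi(x)$. If $x$ is a root, we choose this vertex in $C_x$. Otherwise we choose a neighbour of the image of the parent of $x$, lying in $Z_{\psi(x)}$ if $x$ is the top vertex of its piece and in $U_{\psi(x)}$ if not. Only top vertices are ever placed in the sets $Z_i$. So at every step the number of choices is at least
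\[
\tfrac1{20}d\alpha m-2\xi m-\zeta m-N^{2/3}>0 .\qedhere
\]
\end{proof}

\section{Proof of the extremal lemmas}
\label{Sec: extremal}

Near Burr's colourings we may have to use every vertex of a blue component, or every vertex on one side of a red bipartite graph. We prove an embedding lemma for each situation. Both will follow from the next two lemmas, the first of which embeds all but a small part of the tree.

\begin{lemma}
\label{Lem: almost}
Let $1/N\ll c\ll\gamma<1$. Let $D$ be a bipartite graph of order at most $N$ with non-empty classes $X$ and $Y$, whose vertices have degree at least $\delta_X\ge\gamma N$ and $\delta_Y\ge\frac12|X|+\gamma N$ respectively. Suppose that
\[
0<s_X\le|X|-\gamma N,\qquad0<s_Y\le|Y|-\gamma N,\qquad\frac{\delta_Y}{s_X}+\frac{\delta_X}{s_Y}\ge1+\gamma .
\]
Let $F$ be a rooted forest with $\Delta(F)\le N^c$ and at most $N^{1/2}$ components, properly coloured with classes $F_X$ and $F_Y$ of orders at most $s_X$ and $s_Y$. Give each root in $F_X$ a target set of at least $\gamma N$ vertices in $X$, and each root in $F_Y$ such a set in $Y$. Then $F$ embeds in $D$ with every root in its target set.
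\end{lemma}

\begin{proof}
Let $c\ll\xi\ll d\ll\gamma$, and apply Theorem \ref{Thm: regularity} to $D$ and $X$, using just one colour. The clusters have order $m\ge\gamma N/(2M)$, and the reduced graph $K$ is bipartite, with classes $X'$ and $Y'$ say. By \eqref{Eq: degree}, the vertices of $X'$ and $Y'$ have degree at least $\left(1-\frac\gamma4\right)\delta_X/m$ and $\left(1-\frac\gamma4\right)\delta_Y/m$ respectively. The latter exceeds $\frac12|X'|$, so $K$ is connected. Also $m|X'|\ge\left(1+\frac\gamma2\right)s_X$ and $m|Y'|\ge\left(1+\frac\gamma2\right)s_Y$. By Lemma \ref{Lem: flow}, $K$ carries an $(s_X/m,s_Y/m)$-matching with first class $X'$ and weight at least $1+\frac\gamma2$. Every target set meets some cluster in at least $\frac\gamma2m$ vertices, so Lemma \ref{Lem: embedding} applies with $\alpha=\frac\gamma2$.
\end{proof}

The last few vertices will be added by switching. This technique comes from B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk and Person \cite{BHKMPP} and from Kathapurkar and Montgomery \cite{KM}, and it is also used in \cite{KPS}.

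\begin{defn}
Let $\phi$ embed a tree $T_0$ in a graph $D$, and let $x,y\in V(D)$. A vertex $w$ of $T_0$ is an \emph{$(x,y)$-switch} if $\phi(w)\in\Gamma(x)$ and $\phi$ maps every neighbour of $w$ into $\Gamma(y)$.
\end{defn}

\begin{lemma}
\label{Lem: switches}
Let $1/N\ll c\ll\lambda\ll\mu\ll\gamma<1$. Let $D$ be a graph of order at most $N$, and let $X,Y\subseteq V(D)$ be disjoint or equal. Suppose that every vertex of $X$ has at least $\gamma N$ neighbours in $Y$, and that any two vertices of $Y$ (possibly equal) have at least $\gamma N$ common neighbours in $X$. Let $z\in V(D)$ have at least $\gamma N$ neighbours in $X$. Call a pair $(x,y)$ of vertices \emph{linked} if at least $\gamma N^2$ pairs in $(\Gamma(y)\cap X)\times(\Gamma(x)\cap Y)$ are adjacent.

Let $T_0$ be a rooted tree with $|T_0|\le\mu N$ and $\Delta(T_0)\le N^c$. Let $W$ be a set of at least $\mu N/100$ vertices of degree at most $10$ in $T_0$, all of even depth unless $X=Y$. Then there are an independent set $W'\subseteq W$ and an embedding $\phi$ of $T_0$ in $D$ such that:
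\begin{itemize}
\item the root goes to $z$, the vertices of odd depth go into $X$, and the others go into $Y$;
\item for every linked pair $(x,y)$, the set $W'$ contains at least $\lambda N$ $(x,y)$-switches.
\end{itemize}
\end{lemma}

\begin{proof}
At most $N^{5c}$ vertices have depth less than five. So there is a set $W'\subseteq W$ of at least $\mu N/1000$ vertices whose depths are at least five and all congruent, say to $j$, modulo six. This set is independent. For each vertex $g$ of depth congruent to $j-4$, let the \emph{block} of $g$ be the set of its descendants at distance between one and six. Each $w\in W'$ lies, together with its children, in the block of its fourth ancestor. A block contains at most $N^{4c}$ vertices of $W'$.

Map the root to $z$. Embed the other vertices which lie in no block, and then the blocks one at a time, always taking parents before children. Each vertex is sent to a uniformly random unused neighbour of the image of its parent, in $X$ or $Y$ as appropriate. As $\mu<\gamma$, there is always such a neighbour.

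Fix a linked pair $(x,y)$. By repeatedly deleting vertices of low degree, we find non-empty sets $X'\subseteq\Gamma(y)\cap X$ and $Y'\subseteq\Gamma(x)\cap Y$ such that every vertex of either set has at least $\frac12\gamma N$ neighbours in the other. Let $w\in W'$, let $g$ be its fourth ancestor, and let $gg_1g_2g_3w$ be the path between them. Condition on the embedding before the block of $g$, so that $\phi(g)\in Y$ is known. Every vertex of $Y'$ has at least $\gamma N$ common neighbours with $\phi(g)$ in $X$, and $|Y'|\ge\frac12\gamma N$. Hence there is a set $X''$ of at least $\frac14\gamma^2N$ vertices in $\Gamma(\phi(g))\cap X$ that each have at least $\frac14\gamma^2N$ neighbours in $Y'$.

The vertex $w$ is an $(x,y)$-switch if $g_1$, $g_2$, $g_3$ and $w$ go into $X''$, $Y'$, $X'$ and $Y'$ respectively, and all children of $w$ go into $X'$. There are at most $13$ steps here. Given that the earlier steps succeed, each step has at least $\frac14\gamma^2N-\mu N\ge\frac18\gamma^2N$ successful choices, out of at most $N$. So $w$ is a switch with conditional probability at least $p=(\gamma^2/8)^{13}$.

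Apply Theorem \ref{Thm: Azuma}, with $Z_i$ the number of $(x,y)$-switches from $W'$ in the $i$th block that meets $W'$. The probability that $W'$ contains at most $\frac12p|W'|$ such switches is at most $\exp(-p^2|W'|/(8N^{4c}))<N^{-2}$. As $\frac12p|W'|\ge\lambda N$, a union bound over the linked pairs finishes the proof.
\end{proof}

We use these switches as follows. Suppose that $T_0$ is a subtree of $T$, that no vertex of $W$ has a neighbour outside $T_0$, and that $\phi$ has been extended to a larger subtree. We wish to add a vertex $v$ whose parent has image $x$. Let $y$ be an unused vertex such that $(x,y)$ is linked, and let $w\in W'$ be an $(x,y)$-switch which has not yet been moved. We move $w$ to $y$, and send $v$ to the old image of $w$. Since $W'$ is independent, the neighbours of $w$ have not moved, so the result is again an embedding. We call this \emph{adding $v$ by means of $y$}. It can be done at least $\lambda N$ times.

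The next lemma is a variant of the theorem of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} on spanning trees. It allows a prescribed root and a few vertices of low degree.

\begin{lemma}
\label{Lem: spanning}
Let $1/N\ll c\ll\beta\ll\gamma<1$. Let $D$ be a graph of order at most $N$, and let $X$ be a set containing all but at most $\beta N$ of its vertices. Suppose that $\delta(D[X])\ge\frac12|X|+\gamma N$, and that every vertex of $D$ has at least $\gamma N$ neighbours in $X$. Let $T$ be a tree with $|T|\le|D|$ and $\Delta(T)\le N^c$. Then, for all $v_0\in V(T)$ and $z\in V(D)$, there is an embedding of $T$ in $D$ which maps $v_0$ to $z$.
\end{lemma}

\begin{proof}
Choose $\beta\ll\eta\ll\lambda\ll\mu\ll\gamma$. By attaching a path to a leaf, we may assume that $|T|=|D|\ge\gamma N$. Root $T$ at $v_0$. Lemma \ref{Lem: cutting}(i), with $\ell=\lceil\mu N/4\rceil$, splits $T$ into at most $4/\mu$ edge-disjoint subtrees, with orders between $\mu N/4$ and $\mu N$. Let $T_0$ be one that contains $v_0$. Two of these subtrees share at most one vertex, so at most $4/\mu$ vertices of $T_0$ have a neighbour outside $T_0$. Let $W$ consist of the other vertices of $T_0$ with degree at most $10$; then $|W|\ge\mu N/100$.

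Any two vertices of $X$ have at least $2\gamma N$ common neighbours in $X$. So we may apply Lemma \ref{Lem: switches} with $Y=X$, and with $\gamma^2$ in place of $\gamma$. Every pair $(x,y)\in X\times V(D)$ is linked, because each of the at least $\gamma N$ neighbours of $y$ in $X$ has at least $2\gamma N$ common neighbours with $x$ in $X$. Let $\phi$ be the resulting embedding of $T_0$.

Order $V(T)$ so that parents precede children, beginning with $T_0$ and continuing with any remaining children of $v_0$. Let $\Lambda$ be the set of the last $\lceil\eta N\rceil$ vertices, which contains no vertex of $T_0$ and no child of $v_0$. The forest $F=T-T_0-\Lambda$ has at most $4N^c/\mu$ components, each attached to $T_0$. Let $F_1$ and $F_2$ be the classes of a proper colouring of $F$.

The set $X_0$ of unused vertices of $X$ has order at least $|F|+\frac12\eta N$. Partition it at random into sets $X_1$ and $X_2$ of fixed orders, with $|X_i|\ge|F_i|+\frac15\eta N$. By Chernoff's bound we may assume that, for $i=1,2$, every vertex of $X$ has at least $\frac12(1+\gamma)|X_i|$ neighbours in $X_i$, and $z$ has at least $\frac12\gamma|X_i|$. Apply Lemma \ref{Lem: almost} to $D[X_1,X_2]$, with $\gamma'=\gamma\eta/10$ in place of $\gamma$, and with $|X_i|-\gamma'N$ as the bound on $|F_i|$. As the target set of a root in $F_i$ we take the neighbours in $X_i$ of the image of its parent. This extends $\phi$ to $T-\Lambda$.

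Finally, add the vertices of $\Lambda$ in order, each by means of any unused vertex of $D$. Such a vertex exists since $|T|=|D|$. The parent is neither $v_0$ nor in $W$, so its image lies in $X$ and the pair is linked. As $|\Lambda|<\lambda N$, we do not run out of switches. The vertex $v_0$ is never moved, as every switch found in Lemma \ref{Lem: switches} has positive depth.
\end{proof}

\begin{lemma}
\label{Lem: one side}
Let $1/N\ll c\ll\gamma<1$. Let $T$ be a tree with $|T|\le N$ and $\Delta(T)\le N^c$, whose classes $T_X$ and $T_Y$ satisfy $|T_Y|\ge N/5$. Let $D$ be a bipartite graph of order at most $N$, with classes $X$ and $Y$, where $|Y|\ge|T_Y|$. Suppose that every vertex of $X$ has degree at least $\gamma N$, and every vertex of $Y$ has degree at least $\max\left\{\frac12|X|,|T_X|\right\}+\gamma N$. Then $T\subseteq D$.
\end{lemma}

\begin{proof}
Choose $c\ll\eta\ll\lambda\ll\mu\ll\gamma$. The degrees of the vertices of $T_Y$ sum to less than $N$, so at least $\frac15N-\frac1{11}N>\frac1{10}N$ of them are at most $10$. Split $T$ into at most $4/\mu$ subtrees as in the previous proof. One of these, say $T_0$, contains at least $\mu N/40$ vertices of $T_Y$ with degree at most $10$. Let $W$ be the set of those which have no neighbour outside $T_0$, so that $|W|\ge\mu N/100$. Root $T$ at a vertex of $T_0$ in $T_Y$.

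Any two vertices of $Y$ have at least $2\gamma N$ common neighbours. So we may apply Lemma \ref{Lem: switches} with any $z\in Y$, and with $\gamma^2$ in place of $\gamma$. Every pair $(x,y)\in X\times Y$ is linked, because each neighbour of $x$ has at least $2\gamma N$ common neighbours with $y$. Let $\phi$ be the resulting embedding of $T_0$, and let $X_0$ and $Y_0$ be the unused parts of $X$ and $Y$.

Order $V(T)$ so that parents precede children, beginning with $T_0$. Let $\Lambda$ be the shortest final segment containing $\lceil\eta N\rceil$ vertices of $T_Y$; this is disjoint from $T_0$. The forest $F=T-T_0-\Lambda$ has at most $|Y_0|-\eta N$ vertices in $T_Y$, and at most $4N^c/\mu$ components. Apply Lemma \ref{Lem: almost} to $D[X_0,Y_0]$, with $\eta$ in place of $\gamma$, with target sets chosen as before, and with
\begin{gather*}
s_X=|T_X|,\qquad s_Y=|Y_0|-\eta N,\\
\delta_X=\tfrac12\gamma N,\qquad\delta_Y=\max\left\{\tfrac12|X|,|T_X|\right\}+\tfrac12\gamma N .
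\end{gather*}
Its hypotheses hold because $|X_0|\ge\delta_Y\ge s_X+\frac12\gamma N$. This extends $\phi$ to $T-\Lambda$, with $T_X$ mapped into $X$ and $T_Y$ into $Y$.

Now take the vertices $v$ of $\Lambda$ in order. If $v\in T_X$, then the image of its parent has more than $|T_X|$ neighbours, and we send $v$ to an unused one. If $v\in T_Y$, we add $v$ by means of an unused vertex of $Y$, which exists since $|Y|\ge|T_Y|$. Only $\lceil\eta N\rceil<\lambda N$ switches are needed.
\end{proof}

We can now deal with the two extremal cases. In both proofs we choose $\gamma$ with $\beta\ll\gamma\ll\eps$, and use the fact that each vertex of $G$ is adjacent to all but at most $\left(\frac14-\eps\right)N$ vertices of any set.

\begin{proof}[Proof of Lemma \ref{Lem: sparse set}]
At most $2\sqrt\beta N$ vertices of the given set have more than $\sqrt\beta N$ red neighbours in it. Deleting these, and further vertices if necessary, we obtain a set $X$ with $n-3\sqrt\beta N\le|X|\le n$ in which all red degrees are at most $\sqrt\beta N$. By \eqref{Eq: sizes} we have $n\ge\frac13(2N-1)$. So the blue graph on $X$ has minimum degree at least $|X|-\frac14N\ge\frac12|X|+\gamma N$.

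Let $Y$ be the set of vertices of $G$ with fewer than $\gamma N$ blue neighbours in $X$, so that $X\cap Y=\emptyset$. If $|Y|\le N-n$, then we can extend $X$ to a set of $n$ vertices avoiding $Y$. By Lemma \ref{Lem: spanning}, this set spans a blue $T$.

Otherwise $|Y|\ge N-n+1\ge t_2$. There are at most $\gamma N^2$ blue edges between $X$ and $Y$. So the set $X'$ of vertices in $X$ with at most $\frac12\eps N$ blue neighbours in $Y$ satisfies
\[
|X'|\ge|X|-\frac{2\gamma}\eps N\ge n-\tfrac14\eps N .
\]
Recall that $t_2\ge\frac14(N-1)$. Every vertex of $X'$ has at least $t_2-\left(\frac14-\frac\eps2\right)N\ge\frac13\eps N$ red neighbours in $Y$. The number of red neighbours in $X'$ of a vertex of $Y$ is at least
\[
|X'|-\left(\tfrac14-\eps+\gamma\right)N\ge\max\left\{\tfrac12|X'|,t_1\right\}+\tfrac13\eps N .
\]
Lemma \ref{Lem: one side}, with $T_Y$ the class of order $t_2$, now gives a red $T$.
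\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem: sparse cut}]
From each of the given sets, delete the vertices with more than $\sqrt\beta N$ blue neighbours in the other. This leaves sets $X$ and $Y$ whose orders are within $2\sqrt\beta N$ of $\frac12N$. Every vertex of $G$ has at least $\left(\frac14+\frac\eps2\right)N$ neighbours in each of $X$ and $Y$. Hence the red graph between $X$ and $Y$ has minimum degree at least $\left(\frac14+\frac\eps3\right)N$. By \eqref{Eq: sizes}, we also have $t_2\le\left(\frac14+\beta\right)N$.

Suppose first that some vertex $z$ has at least $\gamma N$ red neighbours in both $X$ and $Y$. Give weight $1$ to the larger class of $T$ and weight $-1$ to the smaller, and let $\theta=\frac13(t_1-t_2-1)$. By Lemma \ref{Lem: cutting}(ii), there is a vertex $v$ such that some union of components of $T-v$ has weight between $\theta$ and $2\theta$. Exchanging the two classes on these components gives a proper colouring of $T-v$ in which both classes have order at most
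\[
\max\{t_1-\theta,\,t_2+2\theta\}\le\tfrac13(2t_1+t_2+1)\le\tfrac9{20}N .
\]
Root each component at its neighbour of $v$. Apply Lemma \ref{Lem: almost} to the red graph between $X\setminus\{z\}$ and $Y\setminus\{z\}$, with $s_X=s_Y=\frac9{20}N$ and $\delta_X=\delta_Y=\left(\frac14+\frac\eps4\right)N$. As target sets we use the red neighbourhoods of $z$ in $X$ and in $Y$. Mapping $v$ to $z$ completes a red $T$.

We may therefore assume that every vertex has fewer than $\gamma N$ red neighbours in one of $X$ and $Y$, and hence at least $\left(\frac14+\frac\eps3\right)N$ blue neighbours in that set. For a vertex of $X$ this set must be $X$, so the blue graph on $X$ has minimum degree at least $\frac12|X|+\gamma N$. The same holds for $Y$.

Suppose next that some vertex $z$ has at least $\gamma N$ blue neighbours in both $X$ and $Y$. Then $z\notin X\cup Y$. Partition $V(G)\setminus\{z\}$ into sets $X^+\supseteq X$ and $Y^+\supseteq Y$, so that each vertex of $X^+$ has at least $\gamma N$ blue neighbours in $X$, and each vertex of $Y^+$ has at least $\gamma N$ in $Y$. By symmetry we may take $|X^+|\ge\frac12(N-1)$. Since
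\[
3(N+1)\ge2t_1+2(t_1+2t_2)=4n,
\]
we have $3|X^+|\ge2n-3$. Lemma \ref{Lem: cutting}(ii), with all weights equal to $1$, gives a vertex $v$ and a partition of the components of $T-v$ into forests $F'$ and $F''$ with $|F''|\le|F'|\le\frac23(n-1)$. Then $3|F'|\le3|X^+|+1$, and so $|F'|\le|X^+|$. Also $|F''|\le\frac12n\le|Y|$, as $n\le\frac34N+2$. Using Lemma \ref{Lem: spanning} twice, we embed $F'+v$ in the blue graph on $X^+\cup\{z\}$, and $F''+v$ in the blue graph on $Y\cup\{z\}$, both times mapping $v$ to $z$. Together these form a blue $T$.

In the remaining case, every vertex has fewer than $\gamma N$ blue neighbours in exactly one of $X$ and $Y$. Let $Y^*$ be the set of vertices for which this set is $X$, and let $X^*$ be the rest. Then $X\subseteq X^*$ and $Y\subseteq Y^*$. By symmetry we may take $|Y^*|\ge\lceil N/2\rceil\ge t_1$. The number of red neighbours in $X$ of a vertex of $Y^*$ is at least
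\[
\left(\tfrac14+\tfrac\eps3\right)N\ge\max\left\{\tfrac12|X|,t_2\right\}+\gamma N,
\]
and every vertex of $X$ has at least $\gamma N$ red neighbours in $Y^*$. So Lemma \ref{Lem: one side}, with $T_Y$ the class of order $t_1$, gives a red $T$.
\end{proof}

\section{The error term in the minimum degree}
\label{Sec: log}

To prove Theorem \ref{Thm: log}, we use the fact that a complete ternary tree cannot be halved by deleting a few edges. Csaba, Levitt, Nagy-Gy\"orgy and Szemer\'edi \cite{CLNS} used such trees to show that a logarithmic term is needed in the minimum degree condition for spanning trees. Here we halve just one vertex class.

\begin{proof}[Proof of Theorem \ref{Thm: log}]
Let $h$ be large, and let $T$ be the complete ternary tree of height $h$, so that $\Delta(T)=4$. Let $A$ be the class containing the leaves. The subtree below a vertex of height $j$ contains
\[
f(j)=3^j+3^{j-2}+\cdots
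\]
vertices of $A$, where the sum ends with $1$ or $3$. Thus $|8f(j)-3^{j+2}|\le3$. We have $t_1=|A|=f(h)\ge3t_2$, and so $N=r(T)=2t_1-1$ by Theorem \ref{Thm: MPY}.

Let $X$ and $Y$ be disjoint blue cliques of orders $t_1-1$ and $t_1$. Split them as equally as possible into $X_1\cup X_2$ and $Y_1\cup Y_2$, and join $X_i$ to $Y_i$ in red for $i=1,2$. Let $Z$ consist of $\sigma=\lfloor h/70\rfloor$ vertices from each of the four parts. Add in red all the remaining edges between $X$ and $Y$ which meet $Z$, and call the resulting graph $G$. As $N<3^{h+1}$, we have
\[
\delta(G)\ge\tfrac34N+\sigma-3\ge\tfrac34N+\tfrac1{100}\log N .
\]
It remains to show that $G$ has no monochromatic $T$. The blue components are too small, so suppose that there is a red copy. The red graph is bipartite and $|X|<t_1$, so $A$ is mapped onto $Y$.

Let $U$ be the set of vertices of $T$ mapped into $X_1\cup Y_1$. Every edge of $T$ leaving $U$ has an end mapped into $Z$, so there are at most $16\sigma$ such edges. The indicator function of $U$ is a signed sum of the indicators of the subtrees below these edges, together with that of $T$ if $U$ contains the root. Hence $|Y_1|=|U\cap A|$ is a signed sum of at most $p=16\sigma+1\le h/4$ values of $f$. Since $\left||Y_1|-\frac12f(h)\right|\le\frac12$, there are at most $p$ integers $e_i\ge0$, and a choice of signs, such that
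\begin{equation}
\label{Eq: ternary}
\Big|\tfrac12\,3^{h+2}-\sum_i\pm3^{e_i}\Big|\le3p+6 .
\end{equation}

For an integer $j$, let $g(j)=\sum_{i:\,e_i<j}3^{e_i-j}$. Then $\sum_jg(j)\le\frac12p$, so there is an integer $j$ with $h-2p<j\le h$ and $g(j)\le\frac14$. The terms of the sum in \eqref{Eq: ternary} with $e_i\ge j$ are multiples of $3^j$, and the others contribute at most $\frac143^j$ in absolute value. But $\frac123^{h+2}$ is at distance at least $\frac123^j$ from every multiple of $3^j$. So the left side of \eqref{Eq: ternary} is at least $\frac143^j\ge\frac143^{h/2}$, which is a contradiction for large $h$.
\end{proof}

\section{Conclusion}
\label{Sec: conclusion}

Theorem \ref{Thm: main} determines $\Psi(T)$ asymptotically for trees of bounded degree, and Theorem \ref{Thm: log} shows that the error term can be of logarithmic order. We expect that it is never larger.

\begin{conj}
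For every $\Delta$ there is $C$ such that every tree $T$ of order $n\ge2$ with $\Delta(T)\le\Delta$ satisfies $\Psi(T)\le\frac34r(T)+C\log n$.
\end{conj}

Our proof does not give this. Lemma \ref{Lem: reduced} needs the minimum degree to exceed $\frac34k$ by a linear amount, and at $\frac34k$ further extremal colourings appear, including the four-part example of Section \ref{Sec: intro}.

The exponent $c$ in Theorem \ref{Thm: main} depends on $\eps$ through the Regularity Lemma, and is very small. Some bound on the maximum degree is needed: an example in \cite{KPS}, adapted from \cite{KSS}, shows that the theorem fails for certain trees with maximum degree of order $n/\log n$. Katz, Pavez-Sign\'e and Skokan suggest that this is the true limit for graphs of order $2n-2$, and the same can be asked at the Ramsey number.

\begin{prob}
Does Theorem \ref{Thm: main} hold for all trees with $\Delta(T)\le cn/\log n$?
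\end{prob}

For such trees almost every vertex may be within distance two of the root. The long walks in Lemma \ref{Lem: embedding} are then unavailable, so one would need to find the matching of Lemma \ref{Lem: reduced} close to a single edge of the reduced graph.

\end{document}
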